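# The Witt ring of a smooth affine quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the L-theory and Hermitian K-theory of the affine quadric $q=1$ in terms of the Clifford algebra of $q$, over any regular ring in which 2 is invertible. Over a field, this gives generators, relations and products for the Witt ring. In particular we compute the Witt ring of the $n$-sphere over every field of characteristic $\ne2$, extending Xie's computation over $\mathbb R$. We also determine all real affine quadrics for which Brumfiel's map is an isomorphism.

## 1. Introduction

### Previous results

Knebusch [Kn] asked for the Witt ring of the sphere $S^n_k=\operatorname{Spec}k[x_0,\dots,x_n]/(\sum x_i^2-1)$ when $k=\mathbb R$. Brumfiel [Br] showed that his map $\gamma:W(X)\to KO(X(\mathbb R))$ is an isomorphism after inverting 2; see also [DF, KSW].

Xie [X3] recently computed the groups $W^i(S^n_{\mathbb R})$ and proved that $\gamma$ is an isomorphism for $S^n_{\mathbb R}$. He asked for which other varieties this holds. His proof uses his exact sequences for *projective* quadrics [X1, X2], which hold over general bases. The passage to the affine sphere compares two localization sequences and uses the particular values of their terms over $\mathbb R$.

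Split affine quadrics are motivic spheres [ADF], so their Witt groups are known. For arbitrary smooth affine quadrics, Swan [Sw] computed the algebraic K-theory. We prove the Hermitian counterpart of Swan's theorem, which to our knowledge is new.

### New results

Let $R$ be a regular noetherian ring of finite Krull dimension with $\frac12\in R$. Let $(V,q)$ be a nondegenerate quadratic module of rank $m\ge1$. Put
$$P=\operatorname{Sym}(V^*),\qquad A=P/(q-1),\qquad X=\operatorname{Spec}A.$$
Let $C=C_0\oplus C_1$ be the Clifford algebra, with $v^2=q(v)$ and with the involution $\sigma$ fixing $V$. The tautological element $x\in V^*\otimes V\subset P\otimes C$ satisfies $x^2=q$.

We regard a hermitian form over $C$ or $C_0$ as a symmetric $R$-bilinear form $b$ with $b(cu,v)=b(u,\sigma(c)v)$; see §2. Write res for restriction from $C_0$ to $R$, and ind for extension from $C_0$ to $C$. For a form $(M,b)$ over $C$, set
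$$\Phi(M)=\big(\ker(x-1:A\otimes M\to A\otimes M),\ \tfrac12b\big).$$
This form is nondegenerate, because $x$ is a self-adjoint involution.

**Theorem A.** *The square of spectra*
$$\begin{array}{ccc}L(C_0,\sigma)&\xrightarrow{\ \mathrm{ind}\ }&L(C,\sigma)\\ {\scriptstyle\mathrm{res}}\downarrow\quad&&\quad\downarrow{\scriptstyle\Phi}\\ L(R)&\longrightarrow&L(X)\end{array}$$
*is cocartesian. So is the corresponding square of Grothendieck–Witt spectra $GW^{[j]}$, for every $j$. In particular there is a long exact sequence*
$$\cdots\to W^i(C_0)\xrightarrow{(-\mathrm{res},\,\mathrm{ind})}W^i(R)\oplus W^i(C)\to W^i(X)\to W^{i+1}(C_0)\to\cdots.$$

Now let $R=k$ be a field. Write $W^-$ for skew-hermitian Witt groups. For forms $M,M'$ over $C$, let $C$ act on $Z=M\otimes_kM'$ through the first factor, and put
$$\beta_\pm=\{z\in Z:(v\otimes1)z=\pm(1\otimes v)z\text{ for all }v\in V\},\qquad Z_\pm=C\beta_\pm,$$
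with the restricted forms. Let $\theta_j=\sum_{i=0}^j(-1)^{j-i}\Lambda^iq\in W(k)$.

**Theorem B.** *Let $k$ be any field of characteristic $\neq2$.*

1. *There are exact sequences of $W(k)$-modules*
$$0\to W^3(X)\to W(C_0)\to W(k)\oplus W(C)\to W(X)\to0,$$
$$0\to W^1(X)\to W^-(C_0)\to W^-(C)\to W^2(X)\to0.$$
2. *If $m$ is even, then*
$$\Phi(M)\Phi(M')=\langle2\rangle\,\beta_+\,(\theta_0+\theta_2+\dots+\theta_{m-2}).$$
*If $m=2h+1$ and $\delta=(-1)^h$, then*
$$\Phi(M)\Phi(M')=\langle2\rangle\big(\Phi(Z_\delta)+(\beta_{-\delta}-\beta_\delta)(\theta_{h-1}+\theta_{h-3}+\cdots)\big).$$
3. *If $e\in X(k)$, then $(\alpha-\alpha(e))(\alpha'-\alpha'(-e))=0$ for all $\alpha,\alpha'\in W(X)$.*

**Theorem C.** *Let $k$ be any field of characteristic $\ne2$, let $W=W(k)$, and let $n\ge1$. Then $W(S^n_k)=W\oplus I_n$, where $I_n$ is an ideal of square zero, isomorphic to the following $W$-module.*

| $n\bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
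|---|---|---|---|---|---|---|---|---|
| $I_n$ | $W$ | $W/2W$ | $2W/4W$ | 0 | $4W$ | 0 | 0 | 0 |

*Moreover $W^i(S^{n+8}_R)\cong W^i(S^n_R)$ for all $i$ and every $R$ as above.*

For $W=\mathbb Z$ this is the main theorem of [X3]. For $k=\mathbb Q$, by contrast, $I_{8j+2}\cong\mathbb Z/2\oplus\bigoplus_{p\equiv3\ (4)}\mathbb Z/2$, with the sum over primes. The shifted Witt groups are given in §7.

Finally, let $X_{p,r}$ be the real quadric $x_1^2+\dots+x_p^2-y_1^2-\dots-y_r^2=1$, and put $s=p-r$.

**Theorem D.**

1. *For $p\ge1$ we have $W(X_{p,r})\cong\mathbb Z\oplus I$, where*
   - *$I=\mathbb Z$ if $p\equiv1\pmod 4$;*
   - *$I=\mathbb Z/2$ if $p\equiv2\pmod4$ and $s\equiv2,3\pmod8$, or if $p\equiv3\pmod4$ and $s\equiv3,4,5\pmod8$;*
   - *$I=0$ otherwise.*
2. *$W(X_{0,r})=\mathbb Z/2^{\varphi(r)}$, where $\varphi(r)=\#\{0<i\le r:i\equiv0,1,2,4\bmod8\}$.*
3. *Brumfiel's map for $X_{p,r}$ is an isomorphism if and only if $p\ge1$ and one of the following holds:*
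   - *$r=0$;*
   - *$p\equiv0\pmod4$;*
   - *$p\equiv6$ and $r\not\equiv3,4\pmod8$;*
   - *$p\equiv7$ and $r\not\equiv2,3,4\pmod8$.*

The main idea is to replace the projective closure $q=y^2$ by the weighted cone $q=t^4$, that is, to take a square root of the divisor at infinity. The boundary then contributes nothing to L-theory, so the extension problems of [X3] do not arise.

## 2. Conventions and cited tools

Modules are finitely generated. Unlabelled tensor products are over $R$.

### L-theory

We use $\mathbb Z[\frac12]$-linear stable ∞-categories with duality $D$. The groups $W^i=\pi_{-i}L$ are Balmer's Witt groups, and $\mathcal C^{[j]}$ denotes $\mathcal C$ with its duality shifted by $j$. We use the following facts from [CDH].

**(L1) Localization.** If $\mathcal C'\subset\mathcal C$ is thick and stable under duality, then $L(\mathcal C')\to L(\mathcal C)\to L(\mathcal C/\mathcal C')$ is a fibre sequence.

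**(L2) Surgery.** Let $\phi:Y\simeq DY$ be a nondegenerate form, and let $u:E\to Y$ satisfy $Du\circ\phi\circ u=0$. Then $u$ has a lift $E\to\operatorname{fib}(Y\to DE)$ whose cofibre carries a form Witt equivalent to $\phi$.

**(L3) Metabolic objects.** Let $\operatorname{Met}(\mathcal C)$ be the category of fibre sequences $E\to Y\to E'$, with dual $DE'\to DY\to DE$. Then $L(\operatorname{Met}\mathcal C)=0$. Taking the middle term gives a localization sequence $\mathcal C^{[-1]}\to\operatorname{Met}\mathcal C\to\mathcal C$, and its pullbacks are again localization sequences. The diagonal Lagrangian in $Y\perp-Y$ naturally identifies negation of forms with $-1$ on $L(\mathcal C)$.

**(L4)** There is a natural fibre sequence $K(\mathcal C)_{h\mathbb Z/2}\to GW(\mathcal C)\to L(\mathcal C)$.

We also use Miyachi's equivalence $D^b(\mathcal A)/D^b_{\mathcal B}(\mathcal A)\simeq D^b(\mathcal A/\mathcal B)$ for a Serre subcategory $\mathcal B\subset\mathcal A$ [Mi]. Additive functors on projective modules are extended to perfect complexes without comment.

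### Clifford modules

The algebras $C$ and $C_0$ are separable over $R$. A module over either is therefore projective exactly when it is $R$-projective, and we consider only such Clifford modules.

The scalar part $\tau:C\to R$ is a $\sigma$-invariant trace whose pairing is nondegenerate on both $C$ and $C_0$. Composition with $\tau$ identifies the hermitian dual of $M$ with $M^*=\operatorname{Hom}_R(M,R)$, where $(c\mu)(u)=\mu(\sigma(c)u)$. This justifies the description of forms in §1.

Since $C_1C_1=C_0$, the functor $N=N_0\oplus N_1\mapsto N_0$ identifies $\mathbb Z/2$-graded $C$-modules with $C_0$-modules, compatibly with duality. In these terms, ind forgets the grading and $\operatorname{res}N=N_0$. We write $\Pi N$ for $N$ with the opposite grading. The square in Theorem A commutes through the natural isometry
$$A\otimes N_0\xrightarrow{\ \sim\ }\Phi(N),\qquad u\mapsto u+xu.\tag{1}$$

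### Matrix factorizations

For a graded hypersurface ring $\Gamma$ over $R$, put $D_{sg}(\Gamma)=D^b(\operatorname{gr}\Gamma)/\operatorname{Perf}(\operatorname{gr}\Gamma)$. By the graded form of the theorem of Eisenbud, Buchweitz and Orlov [Ei, Bu, Or], taking cokernels identifies the homotopy category of graded matrix factorizations with $D_{sg}(\Gamma)$.

The reduction of a matrix factorization to $\Gamma$ is an exact periodic complex. Its cokernel is MCM, meaning that $\operatorname{Ext}^{>0}_\Gamma(-,\Gamma)$ vanishes on it.

## 3. The weighted cone

Give $V^*$ degree 2 and $t$ degree 1. Put
$$B=P[t]/(q-t^4),\qquad\bar B=B/t=P/(q).$$
The ring $B$ is Gorenstein of finite dimension, $t$ is a non-zero-divisor, and $B_t=A[t^{\pm1}]$. The ring $\bar B$ is concentrated in even degrees. Let $\mathcal D=D^b(\operatorname{gr}B)$, with duality $R\underline{\operatorname{Hom}}_B(-,B)$.

**Proposition 3.1.** *Inverting $t$ induces an equivalence $L(\mathcal D)\simeq L(X)$.*

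*Proof.* Let $\mathcal A^c$ be the category of graded modules that are killed by a power of $t$ and vanish at all primes of height $<c$. Let $\mathcal D^c\subset\mathcal D$ consist of the complexes with cohomology in $\mathcal A^c$. These subcategories are thick and stable under duality, and they vanish for large $c$. Since $A$ is regular, $\mathcal D/\mathcal D^0\simeq\operatorname{Perf}(A)$. By (L1), it suffices to show that $L(\mathcal D^c/\mathcal D^{c+1})=0$. (This is the filtration of Balmer–Walter [BW].)

The quotient $\mathcal D^c/\mathcal D^{c+1}$ has a bounded t-structure with heart $\mathcal H=\mathcal A^c/\mathcal A^{c+1}$. Objects of $\mathcal H$ have finite length, because $\sum_{\operatorname{ht}\mathfrak p=c}\operatorname{length}M_{\mathfrak p}$ is finite and additive, and vanishes only on zero objects. Since $B$ is Gorenstein, $\operatorname{Ext}^i_B(M,B)\in\mathcal A^{c+1}$ for $M\in\mathcal A^c$ and $i\ne c$. Up to a shift, the duality therefore preserves $\mathcal H$, where it acts as $\operatorname{Ext}^c_B(-,B)$.

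We claim that no simple object of $\mathcal H$ is self-dual. Every module in $\mathcal A^c$ has a finite filtration by $\bar B$-modules, and a graded $\bar B$-module is the direct sum of its even and odd parts. So a simple object is represented by a $\bar B$-module $M$ concentrated in one parity. Its dual
$$\operatorname{Ext}^c_B(M,B)\cong\operatorname{Ext}^{c-1}_{\bar B}(M,\bar B)(1)$$
is concentrated in the other parity. Parity passes to subquotients, so there is no nonzero morphism between these two objects of $\mathcal H$. This proves the claim.

Now let $Y\ne0$ carry a nondegenerate form for any shift $D$ of the duality. Let $a\le b$ be its lowest and highest cohomological degrees. Choose a simple subobject $E\subset H^aY$, which gives a map $u:E[-a]\to Y$. Then $D(E[-a])=E'[-b]$, where $E'$ is the simple dual of $E$, and $Y\to E'[-b]$ is surjective on cohomology.

The composite $E[-a]\to E'[-b]$ is zero: for degree reasons if $a<b$, and by the claim if $a=b$. Surgery on $u$ lowers the total length of the cohomology by two. By induction, $Y$ is Witt trivial. ∎

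**Lemma 3.2.** *The functor $B\otimes-$ induces $L(R)\simeq L(\operatorname{Perf}(\operatorname{gr}B))$.*

*Proof.* This functor is fully faithful, and $Y\mapsto(R\otimes_BY)_0$ is a duality-preserving retraction. It remains to prove surjectivity on Witt groups.

A graded projective module is a finite sum of modules $B(-j)\otimes Q_j$, with $Q_j$ projective over $R$. Let $Y$ be a bounded complex of such modules carrying a nondegenerate form. Let $Y_{<0}\subset Y_{\le0}$ be the subcomplexes generated in the indicated internal degrees.

The dual of $Y_{<0}$ lives in positive degrees, so there are no nonzero maps from $Y_{<0}$ to any shift of it. Surgery on $Y_{<0}$ produces $Y_{\le0}/Y_{<0}$, which comes from $R$. ∎

## 4. Spinor modules

Over a field, the next lemma is due to Buchweitz–Eisenbud–Herzog [BEH]. We include a proof over $R$. The generation argument follows Dyckerhoff [Dy].

**Lemma 4.1.** *Let $(U,f)$ be a nondegenerate quadratic module of positive rank, and give $\Gamma=\operatorname{Sym}(U^*)/(f)$ its standard grading. The functor*
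$$F_f(N)=\operatorname{coker}\big(x:\Gamma(-1)\otimes N_1\to\Gamma\otimes N_0\big)$$
*on graded $C(f)$-modules induces an equivalence $\operatorname{Perf}(C_0(f))\simeq D_{sg}(\Gamma)$.*

*Proof. Full faithfulness.* Put $H=\operatorname{Hom}_R(N,N')$. The morphism complex between the two matrix factorizations has $\operatorname{Sym}^i(U^*)\otimes H_{i\bmod2}$ in degree $i$. Its differential is the graded commutator with $x$. So its $H^0$ consists of the even $C(f)$-linear maps.

The operators $l_u(g)=ug$ and $r_u(g)=(-1)^{|g|}gu$ make $H$ a module over $C(f\perp-f)$. This algebra is isomorphic to $\operatorname{End}(\Lambda U)$, with $l_u-r_u$ acting as $u\wedge-$. Hence $H\cong\Lambda U\otimes H'$ with $H'$ projective, and $\operatorname{Sym}(U^*)\otimes H$ is a Koszul complex. It is exact in positive polynomial degrees, which proves full faithfulness.

*Essential surjectivity.* The image is thick, since the source is idempotent complete. It is stable under twists because of the exact sequence
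$$0\to F_f(\Pi N)(-1)\to\Gamma\otimes N_0\to F_f(N)\to0.$$

The image contains $R=\Gamma/\Gamma_{>0}$. Indeed, Tate's resolution of $R$ over $\Gamma$ is eventually given by the matrix factorization $\kappa+\frac12df\wedge-$ on $\operatorname{Sym}(U^*)\otimes\Lambda U^*$, where $\kappa$ is the Koszul differential. This factorization is linear, and a linear factorization is the same thing as a graded Clifford module.

Finally, every $\ell\in U^*$ is a directional derivative of $f$. Differentiating $d^2=f$ shows that $\ell$ acts nullhomotopically on every matrix factorization. Thus every $Y\in D_{sg}(\Gamma)$ is a summand of the cone of $\ell:Y(-1)\to Y$. Iterating over generators of $U^*$ makes $Y$ a summand of a complex whose cohomology is killed by $U^*$. Since $R$ is regular, such a complex lies in the thick subcategory generated by the twists of $R$. ∎

For a $C$-module $M$ and a graded $C$-module $N$, define graded $B$-modules
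$$\mathcal S(M)=\operatorname{coker}\big(x-t^2:B(-3)\otimes M\to B(-1)\otimes M\big),$$
$$\mathcal F(N)=\operatorname{coker}\big(x:\bar B(-2)\otimes N_1\to\bar B\otimes N_0\big).$$
Let $\mathcal D'\subset\mathcal D$ be the thick subcategory generated by the perfect complexes and the modules $\mathcal S(M)$.

**Proposition 4.2.** *These functors induce equivalences*
$$\mathcal S:\operatorname{Perf}(C)\simeq\mathcal D'/\operatorname{Perf}(\operatorname{gr}B),\qquad\mathcal F:\operatorname{Perf}(C_0)\simeq\mathcal D/\mathcal D'.$$

*Proof.* We use a graded version of the semiorthogonal decomposition of a root stack [IU]. The even part of $B$ is $B'=P[y]/(q-y^2)$ with $y=t^2$, and $B=B'\oplus tB'$. Consider the functors
$$\pi^*=B\otimes_{B'}-:D^b(\operatorname{gr}^{\rm odd}B')\to\mathcal D,\qquad i_*:D^b(\operatorname{gr}^{\rm even}\bar B)\to\mathcal D.$$

The right adjoint of $\pi^*$ takes the odd part, and the unit is an isomorphism. The left adjoint of $i_*$ is $(\bar B\otimes^L_B-)_{\rm even}$. Its counit is an isomorphism, because for an even module $Y$ the module $\operatorname{Tor}_1^B(\bar B,Y)=Y(-1)$ is odd.

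All four functors preserve perfect complexes, so the adjunctions descend to singularity categories. There $\pi^*$ and $i_*$ are fully faithful. Also $\operatorname{Hom}(\pi^*-,i_*-)=0$, since an even module has no odd part.

For any graded $B$-module $Y$, the map $B\otimes_{B'}Y_{\rm odd}\to Y$ is bijective in odd degrees. Its kernel and cokernel are even, and hence killed by $t$. So the two images generate $D_{sg}(B)$ and form a semiorthogonal decomposition.

Apply Lemma 4.1 to $\bar B$ and $B'$, with doubled degrees. For $\bar B$ it gives $\mathcal F$. Graded $C(q-y^2)$-modules are equivalent to ungraded $C$-modules, with $M$ corresponding to the factorization $(x-y,x+y)$. So for $B'$ it gives $\mathcal S$. ∎

## 5. Proof of Theorem A

**Step 1: the L-theory of $\mathcal D'$.** The module $\mathcal S(M)$ is MCM, being the cokernel of the factorization $(x-t^2,x+t^2)$. Consider the degree-preserving pairing
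$$\mathcal S(M^*)\times\mathcal S(M)\to B,\qquad([\mu],[u])\mapsto\mu\big((x+t^2)u\big).\tag{2}$$
It is natural and symmetric. It is perfect because, on $B\otimes M^*$, we have
$$\ker(x-t^2)=\operatorname{im}(x+t^2)\cong\operatorname{coker}(x-t^2).$$
Thus $\mathcal S$ preserves duality, and $\mathcal D'$ is stable under duality. At $t=1$, the map $[u]\mapsto(1+x)u$ identifies $\mathcal S$ with $\Phi$, including the forms.

By (L1), Lemma 3.2 and Proposition 4.2, we obtain
$$(B\otimes-,\ \mathcal S):L(R)\oplus L(C)\xrightarrow{\ \sim\ }L(\mathcal D').\tag{3}$$

**Step 2: a natural Lagrangian.** Let $N$ be a graded $C$-module. The map
$$\mathcal S(N)\to B_t\otimes N_0,\qquad[u_0+u_1]\mapsto tu_0+t^{-1}xu_1,$$
carries (2) to the evaluation pairing. After inverting $t$, it is the inverse of (1). It is injective, since $\mathcal S(N)$ has no $t$-torsion. We thus have two lattices in $B_t\otimes N_0$:
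$$\Lambda_1=BN_0,\qquad\Lambda_2=\mathcal S(N)=tBN_0+t^{-1}xBN_1.$$
The dual of each is the corresponding lattice for $N^*$.

Put $\mathcal E(N)=tBN_0+xBN_1$, so that there is an exact sequence
$$0\to\mathcal E(N)\to B\otimes N_0\to\mathcal F(N)\to0.\tag{4}$$
Since $\mathcal F(N)$ is MCM over $\bar B$, we have $\operatorname{Ext}^i_B(\mathcal F(N),B)=0$ for $i\ne1$. Hence $\mathcal E(N)$ is MCM over $B$.

Clearly $\Lambda_1+\Lambda_2=t^{-1}\mathcal E(N)$ and $\mathcal E(N)\subset\Lambda_1\cap\Lambda_2$. The last inclusion is an equality. To see this, suppose that $t^{-1}xu_1\in BN_0$. Exactness of the periodic complex over $\bar B$ gives $u_1=xw_0+tw_1$, and then $t^{-1}xu_1=t^3w_0+xw_1\in\mathcal E(N)$.

We obtain a natural exact sequence of MCM modules
$$0\to\mathcal E(N)\xrightarrow{\ \text{diagonal}\ }\Lambda_2\oplus\Lambda_1\xrightarrow{\ \text{difference}\ }\Lambda_1+\Lambda_2\to0.\tag{5}$$
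Give the middle term the pairing of $\Lambda_2\perp-\Lambda_1$. The dual of a sum of lattices is the intersection of their duals. So the dual of (5) is the sequence (5) for $N^*$.

Let $\mathcal M\subset\operatorname{Met}(\mathcal D)$ consist of the sequences whose middle term lies in $\mathcal D'$. Then (5) defines a duality-preserving functor
$$\Theta:\operatorname{Perf}(C_0)\to\mathcal M.$$
No higher coherences need checking, because short exact sequences of MCM modules form an ordinary category with duality inside $\operatorname{Met}(\mathcal D)$.

**Step 3: the fibre of $L(\mathcal D')\to L(\mathcal D)$.** By (L3), there are compatible fibre sequences
$$\begin{array}{ccccc}
L(\mathcal D'^{[-1]})&\to&L(\operatorname{Met}\mathcal D')=0&\to&L(\mathcal D')\\
\downarrow&&\downarrow&&\|\\
L(\mathcal D^{[-1]})&\to&L(\mathcal M)&\to&L(\mathcal D')\\
\|&&\downarrow&&\downarrow\\
L(\mathcal D^{[-1]})&\to&L(\operatorname{Met}\mathcal D)=0&\to&L(\mathcal D).
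\end{array}$$
The lower two rows show that $L(\mathcal M)\to L(\mathcal D')\to L(\mathcal D)$ is a fibre sequence. The upper two rows and (L1) show that taking the first term of a sequence induces an equivalence $L(\mathcal M)\simeq L((\mathcal D/\mathcal D')^{[-1]})$.

The composite $\operatorname{Perf}(C_0)\to\mathcal M\to(\mathcal D/\mathcal D')^{[-1]}$ preserves duality. By (4), it sends $N$ to $\mathcal E(N)\simeq\mathcal F(N)[-1]$, so it is an equivalence by Proposition 4.2. Therefore $L(\Theta)$ is an equivalence.

Together with (3) and Proposition 3.1, this gives a fibre sequence
$$L(C_0)\xrightarrow{(-\mathrm{res},\,\mathrm{ind})}L(R)\oplus L(C)\to L(X).$$
Its nullhomotopy comes from the Lagrangian (5), which over $A$ is the graph of (1). Hence the square of L-spectra is cocartesian.

**Step 4: Grothendieck–Witt spectra.** By (L4), it suffices to show that the square is cocartesian in K-theory. This is Swan's theorem [Sw]. We recall the argument in order to identify the maps.

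Give $\bar B$ and $B'$ their standard gradings, and write $G(\Gamma)=K(D^b(\operatorname{gr}\Gamma))$. Quillen's localization and dévissage theorems give a cofibre sequence $G(\bar B)\to G(B')\to K(A)$. Lemma 4.1 gives
$$G(\bar B)\simeq K(R)[z^{\pm1}]\oplus K(C_0),\qquad G(B')\simeq K(R)[z^{\pm1}]\oplus K(C),$$
where the first summands come from graded projective modules and $z$ is the twist.

On the first summand the map is $1-z$, with cofibre $K(R)$. On the second, apply additivity to
$$0\to B'\otimes N_0\to\operatorname{coker}(x-y\text{ on }B'\otimes N)\to F_q(\Pi N)\to0.$$
The first arrow becomes (1) after inverting $y$. So $K(A)$ is the cofibre of $(-\mathrm{res},\mathrm{ind})$, with the nullhomotopy given by (1). ∎

## 6. Proof of Theorem B

**(1)** The algebras $k$, $C_0$ and $C$ are semisimple, so their odd Witt groups vanish [BW, Proposition 5.2]. Also $W^2=W^-$ and $W^-(k)=0$. Now apply Theorem A.

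**(2)** Write $A\otimes V=Ax\perp T$. Since $A\otimes\Lambda^jV\cong\Lambda^jT\perp\Lambda^{j-1}T$, the Witt class of $\Lambda^jT$ is $\theta_j$. The form $\Phi(M)\otimes\Phi(M')$ is isometric to the submodule of $A\otimes Z$ fixed by $x\otimes1$ and $x\otimes x$.

Locally on $X$, choose an orthogonal basis $e_1,\dots,e_{m-1}$ of $T$, and put $e_m=x$. The operators $J_i=(e_i\otimes e_i)/q(e_i)$ are commuting self-adjoint involutions. They split $A\otimes Z$ orthogonally into joint eigenspaces indexed by sign patterns. The two constant patterns give $A\otimes\beta_\pm$, so the forms $\beta_\pm$ are nondegenerate.

A monomial $e_I\otimes1$ is a similitude with multiplier $\prod_{i\in I}q(e_i)$. It changes the signs in $I$ if $|I|$ is even, and the signs outside $I$ if $|I|$ is odd. For $\epsilon=\pm1$ put
$$Y_j^\epsilon=\bigoplus_{|I|=j,\ m\notin I}e_I(A\otimes\beta_\epsilon).$$
This is the image of $\Lambda^jT\otimes\beta_\epsilon$ under the antisymmetrization map $\Lambda^jT\to A\otimes C$. It is therefore globally defined, and it is isometric to $\Lambda^jT\otimes\beta_\epsilon$. The operator $x\otimes x$ acts on it by $\epsilon(-1)^j$.

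*Suppose $m$ is even.* Each sign pattern is obtained from the positive one by exactly one $e_I$. So $A\otimes Z$ is the orthogonal sum of the $Y_j^+$ and the $xY_j^+$. The fixed submodule is the sum of the $(1+x)Y^+_j\cong\langle2\rangle Y_j^+$ over even $j$. This is the first formula.

*Suppose $m=2h+1$.* Now every $e_I$ changes an even number of signs, and each such change comes from exactly one $I$ with $m\notin I$. Hence $Z=Z_+\perp Z_-$, and $A\otimes Z_\epsilon$ is the orthogonal sum of the $Y_j^\epsilon$. Comparing sign patterns shows that $x\otimes1$ interchanges $Y_j^\epsilon$ and $Y_{2h-j}^\epsilon$.

The fixed part of $x\otimes1$ in $\bigoplus_{j\not\equiv h\ (2)}Y_j^\epsilon$ therefore has class
$$\langle2\rangle\beta_\epsilon(\theta_{h-1}+\theta_{h-3}+\cdots),$$
and $x\otimes x$ acts on it by $-\epsilon\delta$. For $\epsilon=-\delta$, this is the contribution of $Z_\epsilon$ to the product. For $\epsilon=\delta$, it is the orthogonal complement of that contribution in $\langle2\rangle\Phi(Z_\delta)$. Adding the two contributions gives the second formula.

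**(3)** By (1) and additivity, we may take $\alpha=\Phi(M)$ and $\alpha'=\Phi(M')$. Write $xe+ex=2\ell$ and $u=(1+\ell)/2\in A$. The orthogonal projectors $\pi_x=(1+x)/2$ and $\pi_e=(1+e)/2$ satisfy
$$\pi_e\pi_x\pi_e=u\pi_e,\qquad\pi_x\pi_e\pi_x=u\pi_x.$$

Let $E_1=\Phi(M)$, and let $E_0$ be the constant form given by its fibre at $e$. Then $f=\pi_x:E_0\to E_1$ satisfies $f^*f=u$ and $ff^*=u$. Using $M'$ and $-e$, we likewise get $g:F_0\to F_1$ with $g^*g=1-u$ and $gg^*=1-u$. The product matrix of Atiyah–Bott–Shapiro [ABS],
$$\begin{pmatrix}f\otimes1&-1\otimes g^*\\1\otimes g&f^*\otimes1\end{pmatrix}:E_0F_0\perp E_1F_1\longrightarrow E_1F_0\perp E_0F_1,$$
is then an isometry. Thus $(E_1-E_0)(F_1-F_0)=0$. ∎

## 7. Spheres

If $X$ has an $R$-point, Theorem A gives
$$L(X)\simeq L(R)\oplus\operatorname{cofib}\big(L(C_0)\to L(C)\big).\tag{6}$$
We write $\widetilde W^i$ for the groups of the second summand.

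We need the classical periodicity of Clifford algebras, keeping track of involutions; compare [ABS, Le]. Let $\mathrm{Cl}_{a,b}$ have $a$ anticommuting generators of square $1$ and $b$ of square $-1$. Give it the involution that inverts every generator. For $b=0$ this is $\sigma$. There are isomorphisms of graded algebras with involution
$$\mathrm{Cl}_{a+4,b}\cong\mathrm{Cl}_{a,b+4},\qquad\mathrm{Cl}_{a+1,b+1}\cong M_2(\mathrm{Cl}_{a,b}),\tag{7}$$
the second for $a+b\ge1$. Matrices carry the entrywise grading and conjugate transposition.

For the first isomorphism, replace $e_i$ by $e_ie_1e_2e_3e_4$ for $i\le4$. For the second, send each old generator $g$ to $\operatorname{diag}(g,-g)$, and the new ones to $\left(\begin{smallmatrix}0&\pm1\\1&0\end{smallmatrix}\right)$. Then conjugate by $\operatorname{diag}(1,g_1)$, where $g_1$ is an old generator.

In particular $\mathrm{Cl}_{m+8,0}\cong M_{16}(\mathrm{Cl}_{m,0})$. With (6) and Morita invariance, this proves the periodicity in Theorem C. By (7), the algebras $\mathrm{Cl}_{m,0}$ for $m=5,6,7,8$ are matrix algebras over $\mathrm{Cl}_{0,3}$, $\mathrm{Cl}_{0,2}$, $\mathrm{Cl}_{0,1}$ and $\mathrm{Cl}_{1,1}$ respectively.

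Now let $R=k$. Put $k'=k[i]/(i^2+1)$ and $H=(-1,-1)_k$, both with conjugation. Up to passing to matrices, the inclusion $C_0\subset C$ for $S^n_k$ is the one in the second column below.

| $n\bmod8$ | $C_0\subset C$ | $W(C_0)\to W(C)$ | $\widetilde W^0$ | $\widetilde W^1$ | $\widetilde W^2$ | $\widetilde W^3$ |
|---|---|---|---|---|---|---|
| 0 | $k\subset k\times k$ | diagonal $W\to W^{\oplus2}$ | $W$ | 0 | 0 | 0 |
| 1 | $k'\subset M_2(k)$ | $2W\subset W$ | $W/2W$ | $2W$ | 0 | 0 |
| 2 | $H\subset M_2(k')$ | $4W\subset2W$ | $2W/4W$ | $\ker\rho$ | $\operatorname{coker}\rho$ | 0 |
| 3 | $H\times H\subset M_2(H)$ | sum $(4W)^{\oplus2}\to4W$ | 0 | $W^-(H)$ | 0 | $4W$ |
| 4 | $H\subset H\times H$ | diagonal $4W\to(4W)^{\oplus2}$ | $4W$ | 0 | $W^-(H)$ | 0 |
| 5 | $k'\subset H$ | $2:2W\to4W$ | 0 | $\ker\iota$ | $\operatorname{coker}\iota$ | $(2W)[2]$ |
| 6 | $k\subset k'$ | $2:W\to2W$ | 0 | 0 | $2W$ | $W[2]$ |
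| 7 | $k\times k\subset M_2(k)$ | sum $W^{\oplus2}\to W$ | 0 | 0 | 0 | $W$ |

Here $[2]$ denotes the kernel of multiplication by 2. The maps $\rho:W^-(H)\to W^-(k')$ and $\iota:W^-(k')\to W^-(H)$ are induced by the inclusions in rows 2 and 5.

The third column comes from Jacobson's theorem [Sc, Ch. 10, §1]. The hermitian Witt groups of $k'$ and $H$ are generated over $W$ by $\langle1\rangle$, and the trace form identifies them with $2W$ and $4W$, sending $\langle1\rangle$ to $2$ and $4$. This remains true when the algebra is split, since both sides then vanish. Also, $\langle1\rangle$ over a $2\times2$ matrix algebra corresponds to $\langle1,1\rangle$ under Morita equivalence. These facts determine all the maps.

The remaining columns follow from (6), using $W^-(k)=0$ and $W^-(k')\cong W(k')\cong2W$. For $k=\mathbb R$ they agree with Xie's table of all four Witt groups [X3].

It remains to show that $I_n^2=0$, where $I_n$ is the kernel of evaluation at $e=e_1$. Since $n\ge1$, there is a second generator $e_2$. It is an isometry between the $+1$ and $-1$ eigenspaces of $e_1$ on any form $M$ over $C$. Hence $\alpha(e)=\alpha(-e)$ for all $\alpha\in W(S^n_k)$, and Theorem B(3) gives $I_n^2=0$. This proves Theorem C. ∎

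## 8. Proof of Theorem D

**(1)** Ignoring involutions, (7) shows that $C_0\subset C$ is, up to matrices, the pair in row $s-1$ of the preceding table. The type of $\sigma$ depends only on $m=s+2r\bmod8$, as one sees over $\mathbb C$, so it too can be read from that table:

- On $C$, it is orthogonal for $m\equiv0,1,2$, symplectic for $m\equiv4,5,6$, and unitary otherwise.
- On $C_0$, it is orthogonal for $m\equiv7,0,1$, symplectic for $m\equiv3,4,5$, and unitary otherwise.

The Witt group of a simple real algebra with involution is $\mathbb Z$ in the cases ($\mathbb R$, orthogonal), ($\mathbb C$, unitary) and ($\mathbb H$, symplectic). It is $\mathbb Z/2$ in the cases ($\mathbb C$, orthogonal) and ($\mathbb H$, orthogonal). It is zero in the other cases, and also for two factors interchanged by the involution. Each nonzero group is generated by any form on the simple module [Sc, Ch. 10].

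Writing $\mathbb Z_2=\mathbb Z/2$, the maps $W(C_0)\to W(C)$ therefore have the following shapes.

| $s\bmod8$ | $r\equiv0\ (4)$ | $r\equiv1$ | $r\equiv2$ | $r\equiv3$ |
|---|---|---|---|---|
| 0 | $\mathbb Z^2\to\mathbb Z$ | $0\to\mathbb Z$ | $0\to0$ | $0\to0$ |
| 1 | $\mathbb Z\to\mathbb Z^2$ | $0\to0$ | $0\to0$ | $\mathbb Z\to0$ |
| 2 | $\mathbb Z\to\mathbb Z$ | $0\to0$ | $\mathbb Z\to0$ | $\mathbb Z_2\to\mathbb Z$ |
| 3 | $\mathbb Z\to\mathbb Z$ | $\mathbb Z\to0$ | $\mathbb Z_2\to\mathbb Z$ | $\mathbb Z_2\to\mathbb Z_2$ |
| 4 | $\mathbb Z^2\to\mathbb Z$ | $0\to\mathbb Z$ | $\mathbb Z_2^2\to\mathbb Z_2$ | $0\to\mathbb Z_2$ |
| 5 | $\mathbb Z\to\mathbb Z^2$ | $\mathbb Z_2\to0$ | $\mathbb Z_2\to\mathbb Z_2^2$ | $\mathbb Z\to0$ |
| 6 | $\mathbb Z\to\mathbb Z$ | $\mathbb Z_2\to\mathbb Z_2$ | $\mathbb Z\to\mathbb Z_2$ | $0\to\mathbb Z$ |
| 7 | $\mathbb Z\to\mathbb Z$ | $\mathbb Z\to\mathbb Z_2$ | $0\to\mathbb Z$ | $0\to0$ |

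If $s\not\equiv2,3$, a simple $C_0$-module induces a simple module over each factor of $C$. So generators map to generators in each factor.

If $s\equiv2,3$, the induced module has length two, so the map $\mathbb Z_2\to\mathbb Z_2$ is zero. For $r\equiv0$, the induced form corresponds to a binary real or complex hermitian form that is invariant under $U(1)$ or $SU(2)$ respectively. Such a form is definite, so the map $\mathbb Z\to\mathbb Z$ is $\pm2$.

Taking cokernels and using (6) proves (1).

**(2)** Here $s=-r$ and $(C_0,\sigma)\cong\mathrm{Cl}_{0,r-1}$. Each simple $C_0$-module carries a positive definite form and has dimension $a=2^{\varphi(r-1)}$ [ABS]. By the table, ind is surjective, so $W(X)$ is generated by $1$. Theorem B(1) gives its order.

- If $r\equiv3,5,6,7\pmod8$, then $W(C)=0$, and the order is $a$.
- If $r\equiv1,2$, the group is $(\mathbb Z\oplus\mathbb Z_2)/(a,1)$, of order $2a$.
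- If $r\equiv0,4$, the two simple $C_0$-modules are the two halves of the simple $C$-module. A form that is positive on one half is negative on the other, because $q$ is negative definite. The relations in $\mathbb Z^2$ are thus $(a,1)$ and $(a,-1)$, and the order is $2a$.

In each case the order is $2^{\varphi(r)}$.

**(3)** Recall that $\gamma$ sends a form to its positive part minus its negative part. For $p=0$, the target is zero and the source is not. The case $r=0$ is Xie's theorem [X3], and is trivial when $p=1$.

Assume $p,r\ge1$, and restrict to the deformation retract $S^{p-1}\subset X(\mathbb R)$. Let $e_i$ and $f_j$ be the generators of $C$ of square $1$ and $-1$. Given a form $(M,b)$ over $C$, choose a Euclidean inner product on $M$ invariant under these generators, and write $b(u,v)=(Gu,v)$.

The symmetric operator $G$ commutes with the $e_i$ and anticommutes with the $f_j$. Let $M_\pm$ be its positive and negative spectral subspaces. Then $f_1:M_+\to M_-$ is an isomorphism that anticommutes with $x\in S^{p-1}$. Consequently
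$$\begin{aligned}\gamma\Phi(M)&=[\ker(x-1\mid M_+)]-[\ker(x+1\mid M_+)]\\&=2[\ker(x-1\mid M_+)]-\dim M_+.\end{aligned}$$

By Theorem B(1), the image of $\gamma$ lies in $\mathbb Z+2KO(S^{p-1})$. So $\gamma$ is surjective exactly when $\widetilde{KO}(S^{p-1})=0$, that is, when $p\equiv0,4,6,7\pmod8$. In these cases it is injective exactly when $I=0$. Part (1) now gives the stated list. ∎

## References

- [ABS] M. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3 (1964).
- [ADF] A. Asok, B. Doran, J. Fasel, *Smooth models of motivic spheres and the clutching construction*, IMRN (2017).
- [BEH] R.-O. Buchweitz, D. Eisenbud, J. Herzog, *Cohen–Macaulay modules on quadrics*, Lecture Notes in Math. 1273 (1987).
- [Br] G. Brumfiel, *Witt rings and K-theory*, Rocky Mountain J. Math. 14 (1984).
- [Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, AMS, 2021.
- [BW] P. Balmer, C. Walter, *A Gersten–Witt spectral sequence for regular schemes*, Ann. Sci. ENS 35 (2002).
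- [CDH] B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories I–III*, arXiv:2009.07223, 2009.07224, 2009.07225.
- [DF] I. Dell'Ambrogio, J. Fasel, *The Witt groups of the spheres away from two*, J. Pure Appl. Algebra 212 (2008).
- [Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).
- [Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. AMS 260 (1980).
- [IU] A. Ishii, K. Ueda, *The special McKay correspondence and exceptional collections*, Tohoku Math. J. 67 (2015).
- [Kn] M. Knebusch, *Symmetric bilinear forms over algebraic varieties*, Queen's Papers in Pure and Appl. Math. 46 (1977).
- [KSW] M. Karoubi, M. Schlichting, C. Weibel, *The Witt group of real algebraic varieties*, J. Topology 9 (2016).
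- [Le] D. W. Lewis, *Periodicity of Clifford algebras and exact octagons of Witt groups*, Math. Proc. Cambridge Philos. Soc. 98 (1985).
- [Mi] J. Miyachi, *Localization of triangulated categories and derived categories*, J. Algebra 141 (1991).
- [Or] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Progr. Math. 270 (2009).
- [Sc] W. Scharlau, *Quadratic and Hermitian forms*, Springer, 1985.
- [Sw] R. Swan, *K-theory of quadric hypersurfaces*, Ann. of Math. 122 (1985).
- [X1] H. Xie, *Witt groups of smooth projective quadrics*, Adv. Math. 346 (2019).
- [X2] H. Xie, *Hermitian K-theory of quadric hypersurfaces*, arXiv:1601.06633.
- [X3] H. Xie, *The Witt ring of the real sphere*, arXiv:2604.17580.
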